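# A short elementary proof of the odd-cycle criterion for Gaussian graphical models with one latent source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung, Drton and Hara proved that a directed Gaussian graphical model with one latent source is generically finitely identifiable if every component of the complement of its graph contains an odd cycle. We give a complete proof in under a page, using only linear algebra. One first-order expansion and one count of monomials replace the four lemmas of the original proof and the real algebraic geometry behind them.

## 1. The theorem

Let $G=(V,E)$ be a directed acyclic graph on $V=\{1,\dots,m\}$. Its complement $G^c$ is the undirected graph on $V$ that joins two distinct vertices when $G$ has no edge between them in either direction.

A parameter is a triple $\theta=(\Lambda,\Omega,\delta)$, where

- $\Lambda=(\lambda_{vw})$ is a real $m\times m$ matrix with $\lambda_{vw}=0$ unless $v\to w\in E$;
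- $\Omega$ is a real diagonal $m\times m$ matrix;
- $\delta\in\mathbb R^m$.

These triples form a space $\mathbb R^n$ with $n=|E|+2m$. The statistical parameter space $\Theta$ is the open subset on which $\Omega$ has positive diagonal.

In the model $X=\Lambda^TX+\delta L+\epsilon$, with independent $L\sim N(0,1)$ and $\epsilon\sim N(0,\Omega)$, the covariance matrix of $X$ is
$$
\phi(\theta)=(I-\Lambda^T)^{-1}(\Omega+\delta\delta^T)(I-\Lambda)^{-1}.
$$
Acyclicity gives $(I-\Lambda)^{-1}=I+\Lambda+\dots+\Lambda^{m-1}$, so $\phi$ is a polynomial map on $\mathbb R^n$.

The model is *generically finitely identifiable* if the fibre $\{\theta'\in\Theta:\phi(\theta')=\phi(\theta)\}$ is finite for every $\theta\in\Theta$ outside some proper algebraic subset of $\mathbb R^n$.

**Theorem** (Leung, Drton and Hara [3, Theorem 1.3]). *Suppose that every connected component of $G^c$ contains an odd cycle. Then there is a nonzero polynomial $h$ on $\mathbb R^n$ such that*
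$$
\{\theta'\in\mathbb R^n:\phi(\theta')=\phi(\theta)\}
$$
*is finite whenever $h(\theta)\ne0$. In particular, the model is generically finitely identifiable.*

The conclusion concerns the whole fibre: no genericity is assumed of $\theta'$.

## 2. Previous work and what is new

Odd-cycle conditions go back to Stanghellini [5] and Vicard [7], who studied one-factor models with correlated residuals. Stanghellini and Wermuth [6] treated directed models. In the present setting they obtain generic identifiability up to the sign of $\delta$, under a more restrictive hypothesis (see [3, §2]). The later half-trek criterion of Barber, Drton, Sturma and Weihs [2] certifies that $\Lambda$ is a rational function of the covariance matrix. Neither result implies the Theorem, whose hypothesis allows generic complex fibres of four points [3, §4].

The only earlier proof of the Theorem that I know is the original one. **What is new here is a proof that needs none of its four lemmas and quotes no result beyond linear algebra.**

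| Step in [3] | Tools used there | Replacement here |
|---|---|---|
| Lemma 3.1: pass to three auxiliary parametrizations | Diffeomorphisms; inverse of a rank-one update | Not needed |
| Lemma 3.2: generic rank of $x\mapsto(x_vx_w)$ | Rank theorem; Vicard's analysis of a quadratic system | The linear equations $x_v+x_w=0$ |
| Lemma 3.3: reduce the Jacobian to one block | Nine blocks of partial derivatives; non-cancellation in a Leibniz expansion | Identity (1) below |
| Lemma 1.1: full rank gives generically finite fibres | Semialgebraic stratification; Sard's theorem; dimension of Zariski closures; inverse function theorem | A count of monomials |

The devices used below have precedents. Améndola, Dettling, Drton, Onori and Wu [1, Lemma 6] linearize at $(\Lambda,\Omega)=(0,I)$ to find the dimension of models given by simple mixed graphs, which have no explicit latent factor. The choice $\Lambda=0$ is also implicit in the determinant expansion in [3]. Step 2 is the standard counting proof of the classical fact that $n+1$ polynomials in $n$ variables are algebraically dependent; for this fact see Perron [4]. The comparison of lowest-degree terms in Step 3 is a folklore proof of one direction of the Jacobian criterion for algebraic independence. All of these arguments are given in full.

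The necessary condition and the subgraph extension theorem of [3] are separate results and are not treated here.

## 3. Proof of the Theorem

Let $e\in\mathbb R^m$ be the all-ones vector. Write $\Omega=I+D$ and $\delta=e+d$. We use the free entries of $(\Lambda,D,d)$ as coordinates $z=(z_1,\dots,z_n)$, and regard $\phi$ as a polynomial map in $z$.

**Step 1. The linear part of $\phi$ is injective.** Modulo terms of degree at least two in $z$,
$$
\phi(z)\equiv(I+\Lambda^T)(I+ee^T+D+de^T+ed^T)(I+\Lambda)\equiv I+ee^T+M(z),
$$
where
$$
M(z)=D+\Lambda+\Lambda^T+xe^T+ex^T,\qquad x=d+\Lambda^Te. \tag{1}
$$

Suppose $M(z)=0$. For each edge $vw$ of $G^c$, the $(v,w)$ entry of (1) gives $x_v+x_w=0$. Going around an odd cycle yields $x_v=-x_v$, so $x$ vanishes on that cycle, and hence on its whole component. By hypothesis, therefore, $x=0$.

Now $D+\Lambda+\Lambda^T=0$. The three summands have disjoint supports because $G$ is acyclic, so $D=\Lambda=0$. Finally $d=x-\Lambda^Te=0$.

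Thus $M$ has a linear left inverse $T$. Put $g(z)=T(\phi(z)-I-ee^T)$. The polynomial map $g:\mathbb R^n\to\mathbb R^n$ is constant on each fibre of $\phi$, and
$$
g_j(z)=z_j+(\text{terms of degree at least }2),\qquad j=1,\dots,n. \tag{2}
$$

**Step 2. Each coordinate satisfies a polynomial relation with $g$.** Fix $i$, and let $c=1+\sum_j\deg g_j$. The $N^{n+1}$ products
$$
g_1^{a_1}\cdots g_n^{a_n}z_i^{\,b},\qquad 0\le a_1,\dots,a_n,b<N,
$$
are polynomials of degree less than $cN$ in $n$ variables. They lie in a space of dimension at most $(cN)^n$, so they are linearly dependent when $N>c^n$. Hence there is a nonzero polynomial $P_i(y_1,\dots,y_n,t)$ with
$$
P_i(g(z),z_i)=0\qquad\text{for all }z. \tag{3}
$$

**Step 3. These relations make the generic fibre finite.** Put $Q_i(z,t)=P_i(g(z),t)$. By (2), substituting $y=g(z)$ turns each monomial $y^at^b$ into $z^at^b$ plus terms of higher total degree. The terms of lowest total degree in $P_i$ therefore survive, so $Q_i\neq0$.

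View $Q_i$ as a polynomial in $t$, and let $h_i(z)$ be one of its nonzero coefficients. Set $h=h_1\cdots h_n$, a nonzero polynomial.

Fix $z$ with $h(z)\ne0$. Then each $Q_i(z,\cdot)$ is a nonzero polynomial in one variable. If $\phi(z')=\phi(z)$, then $g(z')=g(z)$, and (3) gives
$$
Q_i(z,z_i')=P_i(g(z'),z_i')=0\qquad(i=1,\dots,n).
$$
So each coordinate of $z'$ has only finitely many possible values, and the fibre is finite. ∎

## 4. By-products

The proof of the Theorem is complete. This section records what else the same argument gives.

**Complex fibres.** Equation (3) is a polynomial identity, so Step 3 applies unchanged to $z,z'\in\mathbb C^n$.

**The meaning of the hypothesis.** The odd-cycle condition holds exactly when the derivative $M$ of $\phi$ at $(0,I,e)$ is injective. Step 1 proves one direction. For the other, suppose a component of $G^c$ is bipartite. Let $x$ be $1$ on one side, $-1$ on the other, and $0$ elsewhere. Set $D_{vv}=-2x_v$, set $\lambda_{vw}=-x_v-x_w$ for $v\to w\in E$, and set $d=x-\Lambda^Te$. This gives a nonzero vector in the kernel of $M$.

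**Missing loadings and correlated errors.** Let $W\subseteq V$, and let $B$ be a set of edges of $G^c$. Modify the model by requiring $\delta_v=0$ for $v\notin W$, and by allowing free entries $\Omega_{vw}=\Omega_{wv}$ for $vw\in B$. Let $H$ be obtained from $G^c$ by deleting the edges in $B$ and the vertices outside $W$.

**Proposition.** *If every component of $H$ contains an odd cycle, then the conclusion of the Theorem holds for the modified model.*

*Proof.* Steps 2 and 3 use only the injectivity of $M$. Take $e$ to be the indicator vector of $W$. Identity (1) still holds, with $d$ supported on $W$ and $D$ supported on the diagonal and $B$.

Suppose $M(z)=0$. The edges of $H$ give $x_w=0$ for all $w\in W$, as before. Let $v\notin W$ have $k$ parents in $W$. For each such parent $w$, the $(w,v)$ entry of (1) gives $\lambda_{wv}=-x_v$. Since $d_v=0$,
$$
x_v=\sum_{w\in W}\lambda_{wv}=-kx_v,
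$$
so $x_v=0$. Thus $x=0$. The supports of $D$, $\Lambda$ and $\Lambda^T$ are still disjoint, so $D=\Lambda=0$ and $d=0$. ∎

The case $B=\emptyset$ is Theorem 6.1 of [3], whose proof is only outlined there. That outline asserts that $\phi$ and the auxiliary map
$$
\tilde\phi=(I-\Lambda^T)^{-1}\Omega(I-\Lambda)^{-1}+\delta\delta^T
$$
remain equivalent for generic finiteness when $\delta$ is restricted to be supported on $W$. This equivalence can fail. Take $m=3$, edges $1\to2$ and $1\to3$, and $W=\{1\}$. Then $\phi$ depends on $(\Omega_{11},\delta_1)$ only through $\Omega_{11}+\delta_1^2$, so all its fibres are infinite. In contrast, $\tilde\phi=(\sigma_{vw})$ generically determines $\Omega_{11}=\sigma_{12}\sigma_{13}/\sigma_{23}$, and then all parameters up to the sign of $\delta_1$. The Proposition establishes Theorem 6.1 without using this equivalence.

## References

Result numbers for [1] and [3], and the comment on the outline in [3], refer to the arXiv versions.

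1. C. Améndola, P. Dettling, M. Drton, F. Onori and J. Wu, *Structure learning for cyclic linear causal models*, arXiv:2006.05978 (2020).
2. R. F. Barber, M. Drton, N. Sturma and L. Weihs, *Half-trek criterion for identifiability of latent variable models*, Ann. Statist. **50** (2022), 3174–3196.
3. D. Leung, M. Drton and H. Hara, *Identifiability of directed Gaussian graphical models with one latent source*, Electron. J. Stat. **10** (2016), 394–422; arXiv:1505.01583.
4. O. Perron, *Bemerkungen zur Algebra*, Sitzungsber. Math.-Naturwiss. Abt. Bayer. Akad. Wiss. (1924), 87 ff.
5. E. Stanghellini, *Identification of a single-factor model using graphical Gaussian rules*, Biometrika **84** (1997), 241–244.
6. E. Stanghellini and N. Wermuth, *On the identification of path analysis models with one hidden variable*, Biometrika **92** (2005), 337–350.
7. P. Vicard, *On the identification of a single-factor model with correlated residuals*, Biometrika **87** (2000), 199–205.
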